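# The additive dimension of interpolation sets for nilsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite subset $A$ of an interpolation set for $k$-step nilsequences contains a dissociated subset of size at least $c|A|^{1/k}$. We also bound the intersection of such a set with generalized arithmetic progressions of any rank and shape. Both bounds are optimal up to constants for every $k$. They strengthen the theorem that sublacunary sets are not interpolation sets, and they lead to a proof of Le's conjecture that the classes of $k$-step interpolation sets increase strictly with $k$. The main tool is a lifting theorem: a set of integers of additive dimension $r$ lifts to a lattice of rank $O(r)$ with all determinants at most $e^{O(r)}$.

## 1. Introduction

Let $G$ be a $k$-step nilpotent Lie group and $\Gamma$ a discrete cocompact subgroup. A *basic $k$-step nilsequence* is a sequence $F(g^nx)$ with $g\in G$, $x\in G/\Gamma$ and $F\in C(G/\Gamma)$. A *$k$-step nilsequence* is a uniform limit of basic ones.

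A set $E\subset\mathbb N=\{1,2,\dots\}$ is a *$k$-step interpolation set* if every bounded function on $E$ extends to a $k$-step nilsequence. For $k=1$ these are the classical $I_0$ sets.

A finite set of integers is *dissociated* (or quasi-independent) if its subset sums are distinct. The *additive dimension* $\dim A$ is the largest size of a dissociated subset of $A$.

### 1.1. Previous results

Lacunary sets are $I_0$ sets, by Strzelecki [S]. Le [Le1, Theorem 1.2] showed that a set $\{r_1<r_2<\cdots\}$ with $(\log r_n)/n\to0$ is not an $I_0$ set. This was extended to every step $k$ by Le [Le2] and by Briët and Green [BG, Proposition 3.1], the latter following Frantzikinakis [F]. The argument of [BG] gives
$$|E\cap[1,N]|=O(\log N)\tag{1}$$
for every $k$-step interpolation set $E$. To my knowledge, this is the strongest sparseness theorem previously available for $k\ge2$.

The bound (1) does not distinguish the steps. Le conjectured [Le1, Conjecture 1.8] that for every $k$ some $(k+1)$-step interpolation set is not a $k$-step interpolation set. He proved this for $k=1$ using unions of two lacunary sets [Le1, Le2]. The case $k\ge2$ is posed again in [KLMPR, Question 8.2].

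Much more is known for $k=1$, because $I_0$ sets are Sidon sets. Pisier [P] proved that $E$ is Sidon if and only if $\dim A\ge c|A|$ for all finite $A\subset E$. Sidon sets also satisfy the classical mesh condition, which contains (1) and which Kahane [Ka] showed to be sharp.

### 1.2. New results

We prove the sharp analogues, for every step, of Pisier's bound and of the mesh condition. Both come from one inequality.

A *lift* of a finite nonempty set $A\subset\mathbb N$ consists of an integer $d\ge1$, a finite set $V\subset\mathbb Z^d$ spanning $\mathbb R^d$, and an affine map $\pi:\mathbb Z^d\to\mathbb Z$ with $A\subset\pi(V)$. Put
$$\Delta(V)=\max_{v_1,\dots,v_d\in V}|\det(v_1,\dots,v_d)|,\qquad 
\kappa_k(A)=\min_{\text{lifts of }A}\ d^{k-1}\bigl(d+\log\Delta(V)\bigr).$$
Then $\kappa_k$ is monotone under inclusion, and $1\le\kappa_k(A)\le\kappa_1(A)^k$.

For integers $N_1,\dots,N_d\ge2$, a *progression of shape $(N_1,\dots,N_d)$* is the image of the box $\prod_i\{0,\dots,N_i-1\}$ under an affine map $\mathbb Z^d\to\mathbb Z$. It is *proper* if the map is injective on the box.

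**Theorem 1.** *Let $E$ be a $k$-step interpolation set. There is $C=C(E,k)$ such that:*

*(a) $|A|\le C\kappa_k(A)$ for every finite nonempty $A\subset E$;*

*(b) $|A|\le C(\dim A)^k$ for every finite $A\subset E$;*

*(c) for every $d$ and every progression $\mathcal P$ of shape $(N_1,\dots,N_d)$,*
$$|E\cap\mathcal P|\le C\,d^{k-1}\sum_{i=1}^d\log(dN_i).$$

The case $d=1$ of (c) contains (1). The step $k$ appears in the dependence on the rank $d$.

**Theorem 2 (sharpness).** *For every $k\ge1$ there is $c_k>0$ such that the following hold.*

*(a) Let $b_i=(8k^k)^{(k+1)^i}$ and*
$$S_k=\{b_{i_1}+\dots+b_{i_k}:1\le i_1<\dots<i_k\}.$$
*Then $S_k$ is a $k$-step interpolation set, and it has arbitrarily large finite subsets $A$ with $|A|\ge c_k(\dim A)^k$.*

*(b) There is a single $k$-step interpolation set $E$ such that, for every $d$ and every shape $(N_1,\dots,N_d)$, some proper progression $\mathcal P$ of that shape satisfies*
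$$|E\cap\mathcal P|\ge c_k\,d^{k-1}\sum_{i=1}^d\log(dN_i).$$

**Corollary 3 (Le's conjecture).** *For $k\ge2$, the $k$-step interpolation set $S_k$ is not a $(k-1)$-step interpolation set, nor a finite union of such sets.*

Recall that $E$ is *$p$-Rider* if, for all finitely supported coefficients $(c_n)_{n\in E}$,
$$\Bigl(\sum|c_n|^p\Bigr)^{1/p}\le C\,\mathbb E\sup_\theta\Bigl|\sum\pm c_ne^{2\pi in\theta}\Bigr|,$$
where the signs are independent and uniform.

**Corollary 4.** *Every $k$-step interpolation set is $\frac{2k}{k+1}$-Rider, and this exponent cannot be lowered. For $k\ge2$, such a set need not be Sidon.*

Every finite set $A$ lies in the $\{-1,0,1\}$-span of a maximal dissociated subset. So Theorem 1(c) gives $|A|\le Cr^k\log(3r)$, where $r=\dim A$. By Theorem 2(b), the logarithm in (c) cannot be removed. To prove (b) we therefore need better lifts than progressions provide.

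**Theorem 5 (lifting theorem).** *There are absolute constants $c,C>0$ such that every finite nonempty $A\subset\mathbb N$ satisfies*
$$c\dim A\le\kappa_1(A)\le C\dim A.$$

The upper bound uses a theorem of Regev and Stephens-Davidowitz together with the slicing theorem of Klartag and Lehec. Theorem 1(a), Theorem 1(c), Theorem 2 and Corollary 3 do not depend on these two results.

We write $|x|$ for the Euclidean norm of a vector and $\|t\|$ for the distance from $t\in\mathbb R$ to $\mathbb Z$.

## 2. Counting nilsequences on a lift

### 2.1. Polynomials

We first put $V$ in a convenient position, using the optimal design argument of Kiefer and Wolfowitz [KW].

**Lemma 2.1.** *Let $V\subset\mathbb Z^d$ be finite and span $\mathbb R^d$. There are an invertible linear map $T$ and an upper triangular matrix $M$, with diagonal entries $\lambda_1,\dots,\lambda_d\in(0,1]$, such that*
$$|Tv|\le1\quad(v\in V),\qquad T\mathbb Z^d=M\mathbb Z^d,\qquad \prod_i\lambda_i^{-1}\le e^{d/2}\Delta(V).$$

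*Proof.* Choose a probability vector $(p_v)_{v\in V}$ maximizing the determinant of $\Sigma=\sum_vp_vvv^{\mathsf T}$. This determinant is positive. For $v\in V$, the derivative of $\log\det((1-t)\Sigma+tvv^{\mathsf T})$ at $t=0$ is $v^{\mathsf T}\Sigma^{-1}v-d$, and it is at most $0$ by maximality. Hence $T=(d\Sigma)^{-1/2}$ maps $V$ into the unit ball. By Cauchy–Binet,
$$\det\Sigma=\frac1{d!}\sum_{v_1,\dots,v_d\in V}p_{v_1}\cdots p_{v_d}\det(v_1,\dots,v_d)^2\le\frac{\Delta(V)^2}{d!}.$$
Since $d^d/d!\le e^d$, we get $|\det T|^{-1}\le e^{d/2}\Delta(V)$.

Choose linearly independent $u_1,\dots,u_d\in TV$. Choose a basis of $T\mathbb Z^d$ whose first $i$ vectors span the same space as $u_1,\dots,u_i$, for each $i$. After composing $T$ with an orthogonal map, the matrix $M$ of this basis is upper triangular with positive diagonal entries $\lambda_i$. The $i$th coordinate of $u_i$ is a nonzero integer multiple of $\lambda_i$, so $\lambda_i\le1$. Finally, $\prod_i\lambda_i=|\det T|$. ∎

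We will use the following elementary fact twice. If $Y$ is a triangular $D\times D$ matrix with positive diagonal entries $\sigma_l$, then the translates of $\prod_l[0,\sigma_l)$ by $Y\mathbb Z^D$ partition $\mathbb R^D$.

**Lemma 2.2.** *Let $V$ be as above, $\mu$ a probability measure on $V$, $j\ge1$ and $0<\varepsilon<1$. There is a finite set $\mathcal N_j$ of real polynomials with*
$$\log|\mathcal N_j|\le C_{j,\varepsilon}\,d^{j-1}\bigl(d+\log\Delta(V)\bigr)$$
*and the following property. Every real polynomial $P$ on $\mathbb Z^d$ of degree at most $j$ is a sum $P'+P''+P'''$ of polynomials of degree at most $j$, where*
$$\|P'\|_{L^2(\mu)}\le\varepsilon,\qquad P''\in\mathcal N_j,\qquad P'''(\mathbb Z^d)\subset\mathbb Z.$$

*Proof.* We treat each homogeneous part of $P$ separately, with error $\delta=\varepsilon/(j+1)$. For the constant term, $\lceil1/\delta\rceil$ values suffice.

Let $1\le i\le j$ and $D=d^i$, and take $T,M$ from Lemma 2.1. Every homogeneous polynomial of degree $i$ has the form
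$$P_\xi(x)=\langle\xi,(Tx)^{\otimes i}\rangle,\qquad \xi\in(\mathbb R^d)^{\otimes i}=\mathbb R^D.$$
Put $Y=((M^{-1})^{\mathsf T})^{\otimes i}$. Since $T\mathbb Z^d=M\mathbb Z^d$, the polynomial $P_\xi$ is integer-valued whenever $\xi\in Y\mathbb Z^D$. The matrix $Y$ is triangular in the lexicographic order. Its diagonal entries $\sigma_l$ satisfy
$$\sigma_l\ge1,\qquad \prod_{l=1}^D\sigma_l=(\lambda_1\cdots\lambda_d)^{-id^{i-1}}\le\bigl(e^{d/2}\Delta(V)\bigr)^{id^{i-1}}.$$
It therefore suffices to find a $\delta$-net of the box $\Pi=\prod_l[0,\sigma_l)$ for the seminorm $\|\xi\|_\mu=\|P_\xi\|_{L^2(\mu)}$.

If $\xi$ is uniform on $[-\delta/2,\delta/2]^D$, then
$$\mathbb E\|\xi\|_\mu^2=\frac{\delta^2}{12}\int|Tx|^{2i}\,d\mu(x)\le\frac{\delta^2}{12}.$$
By Markov's inequality, the set
$$\mathcal K=\{\xi\in[-\delta/2,\delta/2]^D:\|\xi\|_\mu\le\delta/2\}$$
has volume at least $\frac23\delta^D$.

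Suppose the points of $\Xi\subset\Pi$ have pairwise $\|\cdot\|_\mu$-distances greater than $\delta$. The sets $\xi+\mathcal K$, $\xi\in\Xi$, are disjoint and lie in a box with sides $\sigma_l+\delta\le2\sigma_l$. Hence
$$|\Xi|\le\tfrac32\,(2/\delta)^{d^i}\bigl(e^{d/2}\Delta(V)\bigr)^{id^{i-1}}.$$
A maximal such $\Xi$ is a $\delta$-net. Let $\mathcal N_j$ consist of all sums of one net element from each degree. ∎

### 2.2. Nilsequences

We use three standard facts.

**(N1)** Every basic $k$-step nilsequence can be represented with $G$ connected, simply connected and $k$-step nilpotent. Up to isomorphism there are countably many such pairs $(G,\Gamma)$ [HK, §10.5]. We consider only these pairs from now on.

**(N2)** Let $G=G_1\supset\dots\supset G_{k+1}=\{1\}$ be the lower central series. Each $G_j/G_{j+1}$ is a real vector space. It has a basis consisting of the images of elements $\gamma_{j,1},\dots,\gamma_{j,m_j}\in\Gamma\cap G_j$ (Mal'cev; see [HK, Chapter 10]).

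**(N3)** For $f:\mathbb Z^d\to G$ put $\partial_yf(x)=f(x+y)f(x)^{-1}$. Call $f$ *polynomial* if, for each $i\ge1$, all its $i$-fold derivatives take values in $G_i$. The polynomial maps form a group under pointwise multiplication (Lazard–Leibman; see [GT, §6]).

Constant maps are polynomial. So is $x\mapsto g^{P(x)}=\exp(P(x)\log g)$ when $g\in G_j$ and $P$ is a real polynomial of degree at most $j$.

Fix a right-invariant Riemannian distance $\rho$ on $G$ and give $G/\Gamma$ the quotient metric. Then
$$\rho(hh',1)\le\rho(h,1)+\rho(h',1),\qquad \rho(g^t,1)\le|t|\,|\log g|,\tag{2}$$
and $h\in G$ moves each point of $G/\Gamma$ by at most $\rho(h,1)$.

**Proposition 2.3.** *Let $F:G/\Gamma\to[-1,1]$ be Lipschitz and let $\varepsilon>0$. There is $C=C(G,\Gamma,F,k,\varepsilon)$ with the following property. For every finite nonempty $A\subset\mathbb N$ there is a family $\Phi$ of at most $e^{C\kappa_k(A)}$ functions $A\to[-1,1]$ such that, for all $g,g_0\in G$,*
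$$\min_{\phi\in\Phi}\frac1{|A|}\sum_{n\in A}|F(g^ng_0\Gamma)-\phi(n)|\le\varepsilon.$$

*Proof.* Take a lift $(d,V,\pi)$ attaining $\kappa_k(A)$. For $n\in A$ choose $v_n\in V$ with $\pi(v_n)=n$, and let $\mu$ be uniform on these points. Take $\mathcal N_1,\dots,\mathcal N_k$ from Lemma 2.2, with an error $\delta$ to be chosen.

The map $f(x)=g^{\pi(x)}g_0$ is polynomial. For $j=1,\dots,k+1$ we construct a factorization into polynomial maps
$$f=h_j\,w_j\,z_j\,u_j,$$
where $z_j$ takes values in $\Gamma$ and $u_j$ takes values in $G_j$. Start with $h_1=w_1=z_1=1$ and $u_1=f$.

Suppose the $j$th factorization is given, with $j\le k$. The image of $u_j$ in the vector space $G_j/G_{j+1}$ has vanishing $(j+1)$-fold differences. So there are real polynomials $P_{j,l}$ of degree at most $j$ with
$$u_j\equiv\prod_l\gamma_{j,l}^{P_{j,l}}\pmod{G_{j+1}}.$$
Decompose each $P_{j,l}$ by Lemma 2.2, and set
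$$h_{j+1}=h_j\prod_l\gamma_{j,l}^{P'_{j,l}},\qquad w_{j+1}=w_j\prod_l\gamma_{j,l}^{P''_{j,l}},\qquad z_{j+1}=z_j\prod_l\gamma_{j,l}^{P'''_{j,l}}.$$
The map $z_{j+1}$ takes values in $\Gamma$. Since $G_j/G_{j+1}$ is central in $G/G_{j+1}$, the map $u_{j+1}=(h_{j+1}w_{j+1}z_{j+1})^{-1}f$ takes values in $G_{j+1}$. All four maps are polynomial by (N3). This completes the induction.

With $h=h_{k+1}$ and $w=w_{k+1}$, we have $f(x)\Gamma=h(x)w(x)\Gamma$. By (2),
$$\int\rho(h(x),1)\,d\mu(x)\le\delta\sum_{j,l}|\log\gamma_{j,l}|.$$
If $\delta$ is small in terms of $G,\Gamma,F,\varepsilon$, the function $\phi(n)=F(w(v_n)\Gamma)$ therefore gives the required approximation. The map $w$ is determined by the polynomials $P''_{j,l}\in\mathcal N_j$. So there are at most $\prod_j|\mathcal N_j|^{m_j}\le e^{C\kappa_k(A)}$ possibilities for $\phi$. ∎

### 2.3. Proof of Theorem 1(a) and (c)

We use random signs, as in [F] and [BG]. If (a) fails, there are finite sets $A_j\subset E$ with $|A_j|\ge j\kappa_k(A_j)\ge j$. Let $\eta(n)$, $n\in E$, be independent uniform signs.

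Fix $G,\Gamma,F,\varepsilon$ as in Proposition 2.3, and let $\Phi_j$ be the family for $A_j$. By Hoeffding's inequality,
$$\mathbb P\Bigl(\max_{\phi\in\Phi_j}\Bigl|\sum_{n\in A_j}\eta(n)\phi(n)\Bigr|>\varepsilon|A_j|\Bigr)\le2\exp\Bigl(\Bigl(\frac Cj-\frac{\varepsilon^2}2\Bigr)|A_j|\Bigr).$$
This is summable in $j$. By Borel–Cantelli, almost surely
$$\limsup_{j\to\infty}\ \sup_{g,g_0\in G}\ \Bigl|\frac1{|A_j|}\sum_{n\in A_j}\eta(n)F(g^ng_0\Gamma)\Bigr|\le2\varepsilon.$$

Apply this to the countably many pairs $(G,\Gamma)$, to $\varepsilon=1/2,1/3,\dots$, and to a countable family of Lipschitz functions with dense span in each $C(G/\Gamma)$. Taking linear combinations and uniform limits, we find one choice of $\eta$ for which
$$\frac1{|A_j|}\sum_{n\in A_j}\eta(n)\psi(n)\longrightarrow0$$
for every $k$-step nilsequence $\psi$. No such $\psi$ equals $\eta$ on $E$. This contradiction proves (a).

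For (c), lift $E\cap\mathcal P$ to the box $V=\prod_i\{0,\dots,N_i-1\}$. Hadamard's inequality, applied to rows, gives $\Delta(V)\le\prod_i(\sqrt d\,N_i)$. Since $N_i\ge2$, it follows that $d+\log\Delta(V)\le3\sum_i\log(dN_i)$. Now apply (a). ∎

## 3. The lifting theorem

### 3.1. Lattices

A lattice is a discrete subgroup of a Euclidean space, and a sublattice may have any rank. The determinant of a lattice is its covolume in its span, with $\det\{0\}=1$. A sublattice $U\subset L$ is *primitive* if $U=L\cap\operatorname{span}U$.

Write $p_U$ for the orthogonal projection onto $U^\perp$. If $U$ is primitive, then $p_UL$ is a lattice of determinant $\det L/\det U$, and every sublattice $W\subset L$ satisfies
$$\det W\ \ge\ \det(W\cap U)\,\det(p_UW)\ =\ \det(W\cap U)\,\frac{\det(W+U)}{\det U}.\tag{3}$$
Indeed, $\det W=\det(W\cap U)\det(p_{W\cap U}W)$, and the contraction $p_U$ maps $p_{W\cap U}W$ bijectively onto $p_UW$.

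A lattice is *stable* if it has determinant $1$ and all its sublattices have determinant at least $1$. We quote the following result.

**Theorem 3.1** ([RS], [KL]). *There is an absolute constant $C_1$ such that every stable lattice of rank $n$ has covering radius at most $C_1\sqrt n$ in its span.*

In detail, Regev and Stephens-Davidowitz [RS, §6] bound this covering radius by $O(\sqrt n)$ times the supremum of the isotropic constants of convex bodies of dimension at most $n$. Klartag and Lehec [KL] proved that isotropic constants are bounded by an absolute constant.

**Lemma 3.2.** *There is an absolute constant $C_0\ge1$ with the following property. If $L$ has rank at most $m$ and all its sublattices have determinant at least $1$, then $L$ has at most $C_0^m$ vectors of length at most $\sqrt m$.*

*Proof.* We may assume that the rank $n$ is positive. We first contract $L$ to a stable lattice.

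Consider the linear maps $T$ of $\operatorname{span}L$ of operator norm at most $1$ such that $|Tw_1\wedge\dots\wedge Tw_i|\ge1$ for all linearly independent $w_1,\dots,w_i\in L$. They form a compact set containing the identity. Choose one minimizing $|\det T|$, and put $L'=TL$. All sublattices of $L'$ have determinant at least $1$.

Suppose that $\det L'>1$. Let $U\subset L'$ have maximal rank among the sublattices of determinant $1$. Then $U$ is primitive, since otherwise its saturation would have determinant less than $1$. In particular its rank is less than $n$.

Determinants of sublattices of $L'$ are lengths of vectors in the lattices $\bigwedge^iL'$. So, for some $\delta>0$, none of them lies in $(1,1+\delta)$. By the choice of $U$, every sublattice $W\subset L'$ with $p_UW\ne\{0\}$ satisfies
$$\det(p_UW)=\det(W+U)\ge1+\delta.$$
Let $T'$ be the identity on $\operatorname{span}U$ and multiplication by $\theta=(1+\delta)^{-1/n}$ on $U^\perp$. Applying (3) in $T'L'$ gives
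$$\det(T'W)\ge\det(W\cap U)\det(\theta\,p_UW)\ge1$$
for every sublattice $W\subset L'$. Thus $T'T$ contradicts the minimality of $|\det T|$. Hence $L'$ is stable.

Since $T$ is an injective contraction, it suffices to count vectors of $L'$. The Voronoi cells of $L'$ have volume $1$. By Theorem 3.1, each cell lies within distance $C_1\sqrt n\le C_1\sqrt m$ of its centre. An $n$-dimensional ball of radius $R$ has volume at most $(2\pi eR^2/n)^{n/2}$. So the number of vectors of length at most $\sqrt m$ is at most
$$\bigl(2\pi e(1+C_1)^2\,m/n\bigr)^{n/2}\le C_0^m,$$
where we used $(m/n)^n\le e^m$. ∎

### 3.2. The upper bound in Theorem 5

Fix the absolute constant $K=\lceil2C_0\rceil$, and let $r=\dim A\ge1$. For $S\subset A$ define the lattice of relations
$$R_S=\Bigl\{c\in\mathbb Z^S:\sum_{s\in S}c_ss=0\Bigr\}\subset\mathbb R^A.$$
Call $S$ *free* if $\det W\ge K^{\operatorname{rk}W}$ for every sublattice $W\subset R_S$. Singletons are free. Fix a maximal free set $S\subset A$, and put $m=|S|$.

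**Step 1: $m=O(r)$.** Lemma 3.2 applies to $K^{-1}R_S$. Hence each fibre of the map $c\mapsto\sum_sc_ss$ on $\{0,\dots,K-1\}^S$ has at most $C_0^m$ elements. The image $X$ of this map therefore satisfies
$$|X|\ge(K/C_0)^m\ge2^m.$$

Order $\mathbb Z^S$ first by the sum of the coordinates and then lexicographically. This total order is translation invariant. For $y\in X$, let $c\in\mathbb Z_{\ge0}^S$ be the least vector with $\sum_sc_ss=y$. Then $\sum_sc_s\le Km$.

The support of $c$ is dissociated. Otherwise it contains distinct subsets $I,J$ with the same sum, where $\mathbf 1_J$ precedes $\mathbf 1_I$, say. Then $c-\mathbf 1_I+\mathbf 1_J$ is a smaller nonnegative representation of $y$.

So the support of $c$ has at most $r$ elements. There are $\binom{Km}i$ tuples of $i$ positive integers with sum at most $Km$. If $m\ge r$, we conclude that
$$2^m\le|X|\le\sum_{i\le r}\binom mi\binom{Km}i\le\Bigl(\frac{em}r\Bigr)^r\Bigl(\frac{eKm}r\Bigr)^r.$$
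Thus $2^{m/r}\le e^2K(m/r)^2$, and $m=O(r)$.

**Step 2: the lattice.** Choose a sublattice $U\subset R_S$ minimizing
$$K^{-2\operatorname{rk}U}\det U.$$
A minimizer exists because the squared determinants are positive integers. This is the variational construction behind the canonical filtration of a lattice [Gr]. The gap between the threshold $K^2$ here and the threshold $K$ in the definition of freeness will be used in Step 3.

The saturation $\mathbb Z^S\cap\operatorname{span}U$ lies in $R_S$, so by minimality $U$ is primitive in $\mathbb Z^S$. Comparison with $\{0\}$ gives $\det U\le K^{2m}$. Hence $\Lambda_0=p_U\mathbb Z^S$ is a lattice with
$$d:=\operatorname{rk}\Lambda_0\in[1,m],\qquad \det\Lambda_0\ge K^{-2m}.$$
Since $U\subset R_S$, the formula $\pi_0(p_Uc)=\sum_sc_ss$ defines a homomorphism $\pi_0:\Lambda_0\to\mathbb Z$.

**Step 3: for each $a\in A$ there are an integer $1\le q\le K$ and $x\in\Lambda_0$ with $|x|\le K$ and $\pi_0(x)=qa$.**

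If $a\in S$, take $q=1$ and $x=p_Ue_a$.

Let $a\notin S$. By maximality of $S$, there is a sublattice $W\subset R_{S\cup\{a\}}$ with $\det W<K^{\operatorname{rk}W}$. Since $S$ is free, $W\not\subset\mathbb Z^S$. Put $W_0=W\cap\mathbb Z^S\subset R_S$ and $w=\operatorname{rk}W_0$. Then
$$W=W_0\oplus\mathbb Z(qe_a-c)$$
for some integer $q\ge1$ and some $c\in\mathbb Z^S$, and $\sum_sc_ss=qa$. We have
$$\det W=\det W_0\cdot\sqrt{q^2+\operatorname{dist}(c,\operatorname{span}W_0)^2}<K^{w+1}.$$
Freeness gives $\det W_0\ge K^w$. Therefore
$$q<K,\qquad \operatorname{dist}(c,\operatorname{span}W_0)<K,\qquad \det W_0<K^{w+1}.\tag{4}$$

Let $t=\operatorname{rk}(W_0+U)-\operatorname{rk}U$, so that $\operatorname{rk}(W_0\cap U)=w-t$. Freeness gives $\det(W_0\cap U)\ge K^{w-t}$. The minimality of $U$ gives $\det(W_0+U)\ge K^{2t}\det U$. By (3) and (4),
$$K^{w+1}>\det W_0\ge K^{w-t}K^{2t}=K^{w+t}.$$
Hence $t=0$, which means that $\operatorname{span}W_0\subset\operatorname{span}U$. By (4), the vector $x=p_Uc$ has length less than $K$. It satisfies $\pi_0(x)=qa$.

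**Step 4: clearing denominators.** Let $Q=K!$, and put
$$\Lambda=\{x\in\Lambda_0:Q\mid\pi_0(x)\},\qquad \pi=\pi_0/Q:\Lambda\to\mathbb Z,\qquad V=\{x\in\Lambda:|x|\le QK\}.$$
The set $V$ contains the vectors $Q\,p_Ue_s$ for $s\in S$, so it spans $\operatorname{span}\Lambda_0$. For $a,q,x$ as in Step 3, the vector $(Q/q)x$ lies in $V$ and $\pi$ maps it to $a$.

Identifying $\Lambda$ with $\mathbb Z^d$ by a basis, we obtain a lift of $A$. Since $\det\Lambda\ge\det\Lambda_0$, Hadamard's inequality gives
$$\Delta(V)\le\frac{(QK)^d}{\det\Lambda}\le(QK^3)^m.$$
Thus $\kappa_1(A)\le d+\log\Delta(V)=O(m)=O(r)$. ∎

**Proof of Theorem 1(b).** By Theorem 1(a) and the bound just proved,
$$|A|\le C\kappa_k(A)\le C\kappa_1(A)^k\le C'(\dim A)^k.\qquad∎$$

### 3.3. The lower bound in Theorem 5

Take any lift $(d,V,\pi)$ of $A$, and take $T,M$ from Lemma 2.1. Let $a_1,\dots,a_r\in A$ be dissociated, with $r=\dim A$. Choose $v_i\in V$ with $\pi(v_i)=a_i$.

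For $I\subset\{1,\dots,r\}$ put $X_I=\sum_{i\in I}Tv_i\in M\mathbb Z^d$. The pair $(|I|,X_I)$ determines $\sum_{i\in I}a_i$, and hence determines $I$. For uniformly random $I$ we have $\mathbb E|X_I-\mathbb EX_I|^2\le r/4$. So at least $2^{r-1}$ sets $I$ have $X_I$ in one fixed ball of radius $\sqrt r$.

The boxes $x+\prod_i[0,\lambda_i)$, $x\in M\mathbb Z^d$, are disjoint. Each has diameter at most $\sqrt d$ and volume at least $e^{-d/2}/\Delta(V)$. Comparing volumes with a ball of radius $\sqrt r+\sqrt d$ gives
$$\frac{2^{r-1}}{r+1}\le\Delta(V)\bigl(4\pi e^2(1+r/d)\bigr)^{d/2}.$$
Take logarithms and use $\log(1+s)\le s/4+1$. This gives
$$\bigl(\log2-\tfrac38\bigr)r\le\log\Delta(V)+O(d).$$
Hence $r=O(\kappa_1(A))$. ∎

## 4. Sharpness

We begin with two standard observations.

**Lemma 4.1.** *Let $(n_i)$ be a finite or infinite sequence of positive integers with $n_{i+1}\ge n_i/\delta_i$, where $0<\delta_i\le1/2$. For any reals $t_i$ there is $\alpha\in\mathbb R$ with $\|\alpha n_i-t_i\|\le\delta_i$ for all $i$.*

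*Proof.* The $i$th condition holds on closed intervals of length $2\delta_i/n_i$ whose centres are spaced $1/n_i$ apart. Each of them has length at least $2/n_{i+1}$, so it contains an interval for the next condition. Intersect a nested sequence of these intervals. ∎

**Lemma 4.2.** *Suppose that for every $t:E\to\mathbb R$ there is $\alpha$ with $\|\alpha n^k-t(n)\|\le1/8$ for all $n\in E$. Then $E$ is a $k$-step interpolation set.*

*Proof.* Let $F:\mathbb R/\mathbb Z\to[0,1]$ be continuous, equal to $0$ on $[-\frac18,\frac18]$ and to $1$ on $[\frac38,\frac58]$. The $k$-step nilsequences form a closed algebra containing $e^{\pm2\pi i\alpha n^k}$, so $F(\alpha n^k)$ is a $k$-step nilsequence.

Taking $t$ with values in $\{0,\frac12\}$, we see that every function $E\to\{0,1\}$ extends to a $k$-step nilsequence with values in $[0,1]$. Binary expansion then handles every function $E\to[0,1]$, and linearity handles every bounded function. ∎

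### 4.1. Proof of Theorem 2(a) and the corollaries

Sets of $k$-fold sums are the classical examples in the theory of $p$-Sidon sets [JW], which suggests the definition of $S_k$.

*Proof of Theorem 2(a).* Put $q=8k^k$. By uniqueness of expansions in base $k+1$, the monomials of degree $k$ in the $b_i$ are distinct powers of $q$. Also, each $n\in S_k$ has a unique representation $n=b_{i_1}+\dots+b_{i_k}$ with $i_1<\dots<i_k$.

Given $t:S_k\to\mathbb R$, assign the target $t(n)/k!$ to the squarefree monomial $b_{i_1}\cdots b_{i_k}$. Assign the target $0$ to every non-squarefree monomial of degree $k$. Lemma 4.1 gives $\alpha$ meeting all these targets to within $1/q$.

In the multinomial expansion of $n^k$, the coefficients sum to $k^k$, and the only squarefree monomial has coefficient $k!$. Hence
$$\|\alpha n^k-t(n)\|\le k^k/q=1/8.$$
By Lemma 4.2, $S_k$ is a $k$-step interpolation set.

For $m\ge k$, let $A_m\subset S_k$ consist of the $\binom mk$ sums with $i_k\le m$. It lifts to the set $V$ of vectors in $\{0,1\}^m$ with at most $k$ ones. Hadamard's inequality gives $\Delta(V)\le k^{m/2}$. Thus
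$$\kappa_j(A_m)\le\bigl(1+\tfrac12\log k\bigr)m^j\qquad(j\ge1).\tag{5}$$
By §3.3, $\dim A_m=O_k(m)$. Hence $|A_m|\ge c_k(\dim A_m)^k$. ∎

*Proof of Corollary 3.* Suppose that $S_k$ is a finite union of $(k-1)$-step interpolation sets. Apply Theorem 1(a) to the intersection of $A_m$ with each of them, and use (5). This gives $\binom mk=O(m^{k-1})$, which is false. ∎

*Proof of Corollary 4.* Rodríguez-Piazza [RP] proved that, for $1\le p<2$, a set $E\subset\mathbb N$ is $p$-Rider if and only if there is $c>0$ with $\dim A\ge c|A|^{2/p-1}$ for all finite $A\subset E$. For $p=2k/(k+1)$ the exponent is $1/k$, so Theorem 1(b) gives the first assertion.

By Theorem 2(a), $S_k$ is not $p$-Rider for any smaller $p$. By Theorem 2(a) and Pisier's theorem, $S_k$ is not Sidon when $k\ge2$. ∎

### 4.2. Proof of Theorem 2(b)

Call a finite set $V\subset\mathbb Z^d$ *$k$-flexible* if for every $t:V\to\mathbb R$ there is a real polynomial $P$ of degree at most $k$ with $\|P(v)-t(v)\|\le1/16$ for all $v\in V$.

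**Lemma 4.3.** *Every box $\prod_{i=1}^d\{0,\dots,N_i-1\}$ with all $N_i\ge2$ contains a $k$-flexible set of size at least $c_kd^{k-1}\sum_i\log(dN_i)$.*

*Proof.* First let $k=1$. We give two constructions.

The points $16^je_i$ with $j\ge0$ and $16^j<N_i$ form a $1$-flexible set, by Lemma 4.1 applied in each coordinate. There are at least $\frac14\sum_i\log_2N_i$ of them.

The second construction adapts Lindström's coin-weighing matrices [Li]. Suppose that $d\ge2$, and let $s=\lfloor\log_2d\rfloor$. Index $2^s$ of the coordinates by the subsets of $\{1,\dots,s\}$, and set the other coordinates to zero. For $I\subset\{1,\dots,s\}$ define the linear form
$$\ell_I(x)=\sum_{J\subset I}(-1)^{|I\setminus J|}x_J.$$
For each integer $j\ge0$ with $4j<|I|$, choose a family $\mathcal F_{I,j}$ of $16^j$ sets $J\subset I$ with $|I\setminus J|$ even. This is possible because there are $2^{|I|-1}$ such sets. Define a zero-one vector $v^{I,j}$ by
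$$v^{I,j}_J=1\iff J\cap I\in\mathcal F_{I,j}.$$

Then $\ell_I(v^{I,j})=16^j$. If $I'\not\subset I$, then $\ell_{I'}(v^{I,j})=0$, as one sees by pairing sets that differ in a fixed element of $I'\setminus I$. In particular, the vectors $v^{I,j}$ are distinct. For $P=\sum_I\theta_I\ell_I$ we have
$$P(v^{I,j})=16^j\theta_I+\sum_{I'\subsetneq I}\theta_{I'}\ell_{I'}(v^{I,j}).$$
Choosing the $\theta_I$ by Lemma 4.1 in order of increasing $|I|$ shows that these vectors form a $1$-flexible set. Its size is at least
$$\sum_I\frac{|I|}4=\frac{s2^s}8\ge\frac{d\log_2d}{32}.$$
The larger of the two sets has size at least $\frac1{64}\sum_i\log_2(dN_i)$. This proves the case $k=1$.

Now let $k\ge2$. If $d<k$, the set just constructed suffices, since $d^{k-1}\le k^{k-1}$. Otherwise arrange that $N_1\ge\dots\ge N_d$, and put $m=\lfloor d/k\rfloor\ge d/(2k)$. Take a $1$-flexible set $V_1$ as above in the first $m$ coordinates, and put
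$$V=V_1\times\{e_1,\dots,e_m\}^{k-1}\times\{0\}\subset\mathbb Z^m\times(\mathbb Z^m)^{k-1}\times\mathbb Z^{d-km}.$$
This set is $k$-flexible, using the polynomials
$$\sum_{i_1,\dots,i_{k-1}}P_{i_1,\dots,i_{k-1}}(x)\,y^{(1)}_{i_1}\cdots y^{(k-1)}_{i_{k-1}},\qquad \deg P_{i_1,\dots,i_{k-1}}\le1.$$
Since $d\le2km$ and $mN_i\ge2$, we have $\log(dN_i)=O_k(\log(mN_i))$. As the $N_i$ are nonincreasing,
$$|V|\ge\frac{m^{k-1}}{64}\sum_{i\le m}\log_2(mN_i)\ge c_kd^{k-1}\sum_{i\le d}\log(dN_i).\qquad∎$$

It remains to place all these sets in $\mathbb N$ at once. Enumerate the boxes of all dimensions and shapes as $B_1,B_2,\dots$, and take $V_\nu\subset B_\nu$ from Lemma 4.3. If $B_\nu$ has shape $(N_1,\dots,N_d)$, put
$$Q_\nu=16\Bigl(1+\sum_iN_i\Bigr)^k,\qquad a_{\nu,i}=H_\nu Q_\nu^{(k+1)^i}\quad(0\le i\le d),\qquad \pi_\nu(x)=a_{\nu,0}+\sum_{i=1}^da_{\nu,i}x_i,$$
where the positive integer $H_\nu$ is chosen below. The map $\pi_\nu$ is injective on $B_\nu$, by uniqueness of expansions in base $Q_\nu$.

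Call the monomials $a_\nu^{\mathbf m}$ of degree $k$ in $a_{\nu,0},\dots,a_{\nu,d}$ the *$\nu$th block*. They equal $H_\nu^k$ times distinct powers of $Q_\nu$. Choose the $H_\nu$ inductively, so large that:

- the progressions $\pi_\nu(B_\nu)$ are pairwise disjoint;
- the least monomial of block $\nu+1$ is at least $Q_\nu$ times the largest monomial of block $\nu$.

Put $E=\bigcup_\nu\pi_\nu(V_\nu)$. By Lemma 4.3, the proper progressions $\pi_\nu(B_\nu)$ contain the required number of points of $E$.

Let $t:E\to\mathbb R$. For each $\nu$, choose $P_\nu$ of degree at most $k$ with $\|P_\nu(v)-t(\pi_\nu(v))\|\le1/16$ on $V_\nu$. With the convention $x_0=1$, we can write
$$P_\nu(x)=\sum_{|\mathbf m|=k}\binom k{\mathbf m}t_{\nu,\mathbf m}\,x^{\mathbf m},\qquad \pi_\nu(x)^k=\sum_{|\mathbf m|=k}\binom k{\mathbf m}a_\nu^{\mathbf m}\,x^{\mathbf m},$$
for suitable reals $t_{\nu,\mathbf m}$. Lemma 4.1, applied to all the blocks together, gives $\alpha$ with $\|\alpha a_\nu^{\mathbf m}-t_{\nu,\mathbf m}\|\le1/Q_\nu$ for all $\nu$ and $\mathbf m$. For $x\in B_\nu$ it follows that
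$$\|\alpha\pi_\nu(x)^k-P_\nu(x)\|\le\frac{(1+x_1+\dots+x_d)^k}{Q_\nu}\le\frac1{16}.$$
Hence $\|\alpha n^k-t(n)\|\le1/8$ on $E$. By Lemma 4.2, $E$ is a $k$-step interpolation set. ∎
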